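\documentclass[11pt, letterpaper, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\un}{\underline}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\kp}{K^{\perp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A short proof of brane reduction in generalized complex geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zambon proved that the leaf space of a brane, when smooth, is a generalized complex manifold carrying a space-filling brane, and that the generalized complex structure descends for weak branes too. We give a short, self-contained proof of both results. The Courant algebroid on the leaf space can be written down in advance, so no reduction theory for Courant algebroids or Dirac structures is needed. What remains is to check that certain functions are constant on the leaves.
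\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a coisotropic submanifold of a symplectic manifold $(M,\omega)$, with smooth leaf space $\un C$. Here is one way to see that $\omega$ descends. The tangent spaces to the leaves are spanned by the hamiltonian vector fields $X_f$ of functions vanishing on $C$, and these preserve $\omega$. If $Y,Z$ are vector fields tangent to $C$ and projectable to $\un C$, then along $C$
\[
X_f\,\omega(Y,Z)=\omega([X_f,Y],Z)+\omega(Y,[X_f,Z])=0,
\]
because both brackets are tangent to the leaves. So $\omega(Y,Z)$ is a function on $\un C$. The argument is short because the bundle $T\un C$, on which the reduced form lives, is known from the start.

We show that the same computation proves Zambon's reduction theorem for a brane $(C,L)$ of a generalized complex structure $\cJ$ \cite[Thm.~7.4]{Za}, and its version for weak branes \cite[Prop.~7.11]{Za}. These are Thm.~\ref{main} and Prop.~\ref{weak} below.

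In \cite{Za} most of the work goes into the reduced Courant algebroid. It is built by identifying the fibres of a bundle $\kp/K$ along the leaves, and flows of Courant automorphisms are used to show that the identification is consistent. Adapted splittings provide the sections needed for this. General reduction results for generalized complex structures and for Dirac structures are then applied.

We begin instead by choosing a splitting in which $L=TC\oplus N^*C$. The reduced Courant algebroid is then simply $T\un C\oplus T^*\un C$, with the untwisted bracket in the case of a brane. Since this bundle is given, the descent of $\cJ$ can be tested on the scalar functions $\la\cJ a,b\ra$, which take the place of $\omega(Y,Z)$. No flows, holonomy or Courant axioms have to be examined, and the reduced brane is just $T\un C$.

The ingredients are known, and our contribution is this way of combining them. From \cite{Za} we take the subbundle $K=N^*C+\cJ N^*C$, the use of the Nijenhuis condition on exact 1-forms, and the comparison of Nijenhuis tensors. The splitting also appears there, in Cor.~7.12, as a way to describe the reduction once it has been constructed; see also Ex.~3.9 there. The lifts of Section~\ref{bracket} and their compatibility with brackets are taken from Sti\'enon--Xu \cite[Lemmas 2.2 and 4.4]{SX}, who work with the untwisted bracket and invariant lifts for a group action.

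There are several other approaches to this kind of reduction. Vaisman's theorem for the untwisted bracket \cite[Thm.~2.1]{Va}, which inspired the construction in \cite{Za}, works with the tensor components of $\cJ$. Gualtieri \cite[\S 6]{Gu} obtains the complex structure transverse to the leaves of a brane from a complex Lie algebroid. In \cite{BCG,SX} the $+i$-eigenbundle of $\cJ$ is reduced as a Dirac structure; see \cite{AAFM} for a recent general criterion for Dirac reduction. The general constructions of \cite{Za} have been revisited through graded geometry \cite{BCMZ} and through Courant relations \cite{DMS}. Our proof uses none of these reduction theorems.

\medskip
\textbf{Plan of the paper:} Section~\ref{review} fixes conventions. Section~\ref{bracket} treats the bracket and Section~\ref{endo} treats $\cJ$. Section~\ref{branes} deduces the reduction of branes and weak branes, and checks that the outcome is the one of \cite{Za}.

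\section{Review of generalized complex geometry}\label{review}

The facts recalled here are standard; see \cite{SW,Gu}. A closed 3-form $H$ on $M$ makes $\TT M=TM\oplus T^*M$ into an exact Courant algebroid $(\TT M,H)$. Its anchor is $\pi(X+\xi)=X$, its pairing is $\la X+\xi,Y+\eta\ra=\frac12(\xi(Y)+\eta(X))$, and its bracket is
\begin{equation}\label{br}
[X+\xi,Y+\eta]=[X,Y]+\cL_X\eta-\iota_Yd\xi+\iota_Y\iota_XH.
\end{equation}
For all sections $k,a,b$ we have
\begin{equation}\label{inv}
\pi(k)\la a,b\ra=\la[k,a],b\ra+\la a,[k,b]\ra.
\end{equation}
Every exact Courant algebroid $E$ over $M$ is isomorphic to some $(\TT M,H)$. We call such an isomorphism a \emph{splitting}; the \emph{\v{S}evera class} of $E$ is $[H]$. The changes of splitting are the isomorphisms
\[
e^B\colon(\TT M,H+dB)\to(\TT M,H),\qquad X+\xi\mapsto X+\xi+\iota_XB,
\]
where $B$ is a 2-form.

A \emph{generalized complex structure} is an orthogonal endomorphism $\cJ$ of $E$ with $\cJ^2=-1$ such that
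\[
N_{\cJ}(a,b):=[\cJ a,\cJ b]-[a,b]-\cJ[\cJ a,b]-\cJ[a,\cJ b]
\]
vanishes identically. By \eqref{br} we have $[df,\cdot\,]=0$ for every function $f$, so the equation $N_{\cJ}(df,a)=0$ reads
\begin{equation}\label{sym}
[\cJ df,\cJ a]=\cJ[\cJ df,a].
\end{equation}
This is the counterpart of $\cL_{X_f}\omega=0$.

The map $\pi\cJ\colon T^*M\to TM$ is the Poisson structure associated to $\cJ$. Let $i\colon C\hookrightarrow M$ be a submanifold\footnote{We take $C$ to be embedded. For an immersed $C$, first pull everything back to a tubular neighbourhood, which maps to $M$ by a local diffeomorphism.} with conormal bundle $N^*C$. It is \emph{coisotropic} if $\cF:=\pi(\cJ N^*C)$ lies in $TC$. That its \emph{leaf space is smooth} means that there is a surjective submersion $q\colon C\to\un C$ with connected fibres and $\ker q_*=\cF$.

\section{The case of the bracket}\label{bracket}

In this section and the next, $i\colon C\hookrightarrow M$ is a closed submanifold, $q\colon C\to\un C$ is a surjective submersion with connected fibres, and $\cF=\ker q_*$. We are given $E=(\TT M,H)$ and $\un E=(\TT\un C,\un H)$ such that
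\[
i^*H=q^*\un H.
\]
Let $\cF^\circ\subset T^*M|_C$ be the annihilator of $\cF$, and put $K=\cF\oplus N^*C$, so that $\kp=TC\oplus\cF^\circ$. Define a bundle map over $q$ by
\[
Q\colon\kp\to\un E,\qquad Q(X+\xi)=q_*X+\un\xi,\quad\text{where } q^*\un\xi=i^*\xi.
\]
It is fibrewise onto, has kernel $K$, and respects anchors and pairings.

We call $a\in\Gamma(E)$ a \emph{lift} of $\un a\in\Gamma(\un E)$, and write $a\sim\un a$, if along $C$ we have $a\in\kp$ and $Qa=\un a\circ q$. Every $\un a$ has a lift, because $Q$ is fibrewise onto and sections over $C$ extend to $M$. The lifts of $0$ are the sections lying in $K$ along $C$.

\begin{lemma}\label{lift}
If $a\sim\un a$ and $b\sim\un b$, then $[a,b]\sim[\un a,\un b]$.
\end{lemma}

\begin{proof}
Write $a=X+\xi$ and $b=Y+\eta$, and similarly for $\un a,\un b$. The fields $X,Y$ are tangent to $C$ and project to $\un X,\un Y$. So $[X,Y]$ is tangent to $C$ and projects to $[\un X,\un Y]$. Since $i^*\xi=q^*\un\xi$, $i^*\eta=q^*\un\eta$ and $i^*H=q^*\un H$, naturality of the Cartan calculus gives
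\begin{align}
i^*(\cL_X\eta-\iota_Yd\xi+\iota_Y\iota_XH)
&=\cL_Xi^*\eta-\iota_Yd\,i^*\xi+\iota_Y\iota_Xi^*H\label{nat}\\
&=q^*(\cL_{\un X}\un\eta-\iota_{\un Y}d\un\xi+\iota_{\un Y}\iota_{\un X}\un H).\notag
\end{align}
By \eqref{br} this is the claim.
\end{proof}

\section{The case of the endomorphism $\cJ$}\label{endo}

\begin{prop}\label{descent}
Let $\cJ$ be a generalized complex structure on $E$ such that $K=N^*C+\cJ N^*C$. Then $\cJ$ preserves $\kp$, and $\un E$ has a unique generalized complex structure $\un\cJ$ with $Q\cJ=\un\cJ Q$ on $\kp$.
\end{prop}

\begin{proof}
\textbf{Step 1: at a point.} The map $\cJ$ preserves $K$ because $\cJ^2=-1$, and hence $\kp$ because it is orthogonal. So for each $p\in C$ there is a unique endomorphism $\un\cJ_p$ of $\un E_{q(p)}\cong\kp_p/K_p$ with $Q\cJ=\un\cJ_pQ$ on $\kp_p$. It is orthogonal and has square $-1$. For lifts $a\sim\un a$ and $b\sim\un b$,
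\begin{equation}\label{coef}
\la\un\cJ_p\,\un a_{q(p)},\un b_{q(p)}\ra=\la\cJ a,b\ra(p).
\end{equation}

\textbf{Step 2: along a fibre.} Let $f$ be a function vanishing on $C$, and let $k=\cJ df$. Then $k\sim0$, so $[k,a]$ and $[k,b]$ lie in $K$ along $C$ by Lemma~\ref{lift}. By \eqref{inv} and \eqref{sym},
\[
\pi(k)\la\cJ a,b\ra=\la\cJ[k,a],b\ra+\la\cJ a,[k,b]\ra.
\]
Along $C$ each term on the right pairs $K$ with $\kp$, and so vanishes. The vector fields $\pi(k)$ span $\pi(\cJ N^*C)=\pi(K)=\ker q_*$, and the fibres of $q$ are connected. Hence $\la\cJ a,b\ra|_C$ is the pullback of a smooth function on $\un C$. By \eqref{coef}, $\un\cJ_p$ depends only on $q(p)$ and defines a smooth endomorphism $\un\cJ$ of $\un E$.

\textbf{Step 3: integrability.} By construction $a\sim\un a$ implies $\cJ a\sim\un\cJ\,\un a$. Together with Lemma~\ref{lift} this gives $N_{\cJ}(a,b)\sim N_{\un\cJ}(\un a,\un b)$. The left side is zero and $q$ is onto, so $N_{\un\cJ}=0$.
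\end{proof}

\section{The case of branes and weak branes}\label{branes}

Now let $E$ be any exact Courant algebroid over $M$, with a generalized complex structure $\cJ$. Let $C$ be a submanifold and $L\subset E|_C$ a maximal isotropic subbundle with $\pi(L)=TC$. For $A\subset L$ we write $[A,L]\subset L$ if $[a,b]$ lies in $L$ along $C$ whenever $a,b$ are local sections of $E$ lying in $A$ and $L$, respectively, along $C$.

\subsection{Reducing branes}

\begin{defi}[\cite{Gu,Za}]
The pair $(C,L)$ is a \emph{brane} if $\cJ L=L$ and $[L,L]\subset L$. It is \emph{space-filling} if $C=M$.
\end{defi}

Only a neighbourhood of $C$ matters, so we replace $M$ by a tubular neighbourhood. Then $C$ is closed, and there is a retraction $r\colon M\to C$.

\begin{lemma}\label{normal}
There is a splitting $E\cong(\TT M,H)$ in which $L=TC\oplus N^*C$. In any such splitting the following hold.
\begin{itemize}
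\item[1)] For a subbundle $A\subset L$, we have $[A,L]\subset L$ if and only if $\iota_Xi^*H=0$ for all $X\in\pi(A)$.
\item[2)] If $\cJ N^*C\subset L$, then $C$ is coisotropic and
\[
N^*C+\cJ N^*C=\cF\oplus N^*C=L\cap\pi^{-1}(\cF).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Start with any splitting. Since $L=L^\perp$, we have $L\cap T^*M=\pi(L)^\circ=N^*C$. So $F(X,Y):=\xi(Y)$, for $X+\xi\in L$ and $Y\in TC$, is well defined, and it is skew because $L$ is isotropic. Then $L=e^{r^*F}(TC\oplus N^*C)$, and we change the splitting by $e^{r^*F}$.

1) If $X+\xi$ and $Y+\eta$ lie in $L$ along $C$, then $X,Y$ are tangent to $C$ and $i^*\xi=i^*\eta=0$. So $[X,Y]$ is tangent to $C$, and by the first equality in \eqref{nat} the 1-form part of the bracket pulls back to $\iota_Y\iota_Xi^*H$. The bracket lies in $L$ along $C$ exactly when this vanishes.

2) We have $\cF=\pi(\cJ N^*C)\subset\pi(L)=TC$. Each of the three spaces lies between $N^*C$ and $TC\oplus N^*C$ and has image $\cF$ under $\pi$, so they coincide.
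\end{proof}

\begin{thm}[Brane reduction, {\cite[Thm.~7.4]{Za}}]\label{main}
If $(C,L)$ is a brane, then $C$ is coisotropic. Suppose that its leaf space $q\colon C\to\un C$ is smooth, and put $K=L\cap\pi^{-1}(\cF)$.
\begin{itemize}
\item[a)] There are a canonical exact Courant algebroid $\un E$ over $\un C$ and a canonical bundle map $Q\colon\kp\to\un E$ over $q$. This map identifies $\kp/K$ with $q^*\un E$ and respects anchors, pairings and brackets of lifts.
\item[b)] There is a unique generalized complex structure $\un\cJ$ on $\un E$ such that $Q\cJ=\un\cJ Q$ on $\kp$.
\item[c)] The image $\un L=Q(L)$ is a space-filling brane for $\un\cJ$, and the \v{S}evera class of $\un E$ vanishes.
\end{itemize}
\end{thm}

\begin{proof}
Choose a splitting as in Lemma~\ref{normal}. Since $\cJ N^*C\subset\cJ L=L$, item 2) shows that $C$ is coisotropic and that $K=\cF\oplus N^*C=N^*C+\cJ N^*C$. Item 1) gives $i^*H=0$.

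\textbf{a)} Put $\un H=0$, and take $\un E=(\TT\un C,\un H)$ and $Q$ as in Section~\ref{bracket}. They have the stated properties by that section. Another splitting with $L=TC\oplus N^*C$ differs from ours by some $e^B$ with $i^*B=0$. This changes neither $i^*H$ nor $Q$, so the construction is canonical.

\textbf{b)} This is Prop.~\ref{descent}.

\textbf{c)} We have $\un L=Q(TC\oplus N^*C)=T\un C$. This subbundle is maximal isotropic and has full anchor. It is closed under the bracket because $\un H=0$, and it is preserved by $\un\cJ$ because $\un\cJ Q(L)=Q(\cJ L)=Q(L)$. The \v{S}evera class is $[\un H]=0$.
\end{proof}

\subsection{Reducing weak branes}

\begin{defi}[{\cite[Def.~7.10]{Za}}]
The pair $(C,L)$ is a \emph{weak brane} if $\cJ N^*C\subset L$ and $[K,L]\subset L$, where $K=L\cap\pi^{-1}(\cF)$.
\end{defi}

\begin{prop}[Weak brane reduction, {\cite[Prop.~7.11]{Za}}]\label{weak}
If $(C,L)$ is a weak brane, then $C$ is coisotropic. If its leaf space is smooth, then a) and b) of Thm.~\ref{main} hold.
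\end{prop}

\begin{proof}
Item 2) of Lemma~\ref{normal} applies as before. Item 1), with $A=K$, gives $\iota_Xi^*H=0$ for all $X\in\ker q_*$. Since $H$ is closed, Cartan's formula gives $\cL_Xi^*H=0$ for vertical vector fields $X$. The fibres of $q$ are connected, so $i^*H=q^*\un H$ for a unique closed 3-form $\un H$ on $\un C$. The proofs of a) and b) apply verbatim with this $\un H$.
\end{proof}

\begin{remark}
The objects we obtain are those of \cite{Za}. There the sections of the reduced algebroid are the \emph{basic} sections of $\kp$ modulo sections of $K$, with all structures induced from $E$. In our notation, a section $e$ lying in $\kp$ along $C$ is basic if $[k,e]\sim0$ for all $k\sim0$. So it suffices to check that the basic sections are exactly the lifts.

Lifts are basic by Lemma~\ref{lift}. Conversely, let $e$ be basic, $b\sim\un b$ and $k\sim0$. Along $C$,
\[
\pi(k)\la e,b\ra=\la[k,e],b\ra+\la e,[k,b]\ra=0.
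\]
Thus $\la Qe,\un b\circ q\ra$ is constant on the fibres of $q$ for every $\un b$. Hence $Qe=\un e\circ q$ for a section $\un e$ of $\un E$, and $e$ is a lift.
\end{remark}

\end{document}
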